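\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathrm{SW}}

\title[Symplectic classes and circle actions]{A direct proof of Bowden's theorem on symplectic 4-manifolds with circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bowden's description of the symplectic cone of a 4-manifold with a fixed point free circle action, without assuming the Friedl--Vidussi theorem for free actions. The fibration of the orbit space is found by counting the edges of a graph, and the invariant symplectic form is found by averaging along a flow.
\end{abstract}

\maketitle

\section{Introduction}
Friedl and Vidussi determined which cohomology classes contain symplectic forms, first on the product of a 3-manifold with a circle \cite{FV11}, \cite{FV12} and then on any circle bundle \cite{FV13}. Building on work of Chen \cite{Chen}, Bowden \cite{Bow} extended their theorem to all circle actions without fixed points. The purpose of this note is to prove Bowden's theorem directly, with the free case included.

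Throughout, $X$ is a closed, connected, oriented 4-manifold, and symplectic forms induce the given orientation. The circle $S^1=\R/\Z$ acts smoothly on $X$ without fixed points. Dividing by the kernel, we take the action to be effective. The orbit map is $p\colon X\to M$, where $M$ is an oriented orbifold whose singular locus is a link $L$ in the underlying 3-manifold $|M|$. Removing an open tube around $L$ leaves a compact manifold $M_{reg}$, over which $p$ is a circle bundle with fiber integration $p_*$. The subscript $reg$ on a class denotes its restriction to $M_{reg}$ or to $p^{-1}(M_{reg})$.

\begin{thm}[Bowden]\label{main}
For $\psi\in H^2(X,\R)$ the following conditions are equivalent:
\begin{enumerate}
\item $\psi$ contains a symplectic form;
\item $\psi$ contains an $S^1$-invariant symplectic form;
\item $\psi^2>0$, and the class $p_*\psi_{reg}\in H^1(M_{reg},\R)$ extends over $|M|$ and belongs to the open cone over a fibered face of the Thurston norm ball.
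\end{enumerate}
\end{thm}

Let $\mathcal F$ be the union of the open cones in (3). As usual, if $M_{reg}$ fibers and the norm vanishes identically, $\mathcal F$ consists of all non-zero classes. We use two facts due to Thurston \cite{Th}. A class lies in $\mathcal F$ exactly when it contains a closed 1-form such that neither the form nor its restriction to $\partial M_{reg}$ has a zero. The complement of $\mathcal F$ is a finite union of rational polyhedral cones.

Bowden deduced the following form of the Taubes conjecture. It complements Baldridge's theorem \cite{Ba04} that a symplectic 4-manifold with a non-trivial circle action having a fixed point is rational or ruled.

\begin{cor}\label{cor}
If $X$ is symplectic, then $|M|$ fibers over the circle with fibers transverse to $L$.
\end{cor}

The proof in \cite{Bow} writes $M$ as a finite quotient $\overline M/G$, fibers $\overline M$ by \cite{FV13}, and makes the fibration equivariant by adapting a theorem of Edmonds and Livingston \cite{EL}. We reverse the order: we first choose a $G$-invariant surface, and one edge count shows that it cuts $\overline M$ into products. The surface may be disconnected and may contain spheres. As a result we need no prime or JSJ decomposition of $\overline M$, no descent of a fibration, and no Seiberg--Witten theory on orbifolds or with $b_2^+=1$.

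For the converse, \cite{Bow} passes to a manifold cover a second time and carries out the construction of \cite{FGM}, \cite{FV12} equivariantly. That construction realises prescribed homology classes by curves tangent or transverse to a foliation. We replace all of this by a computation on $X$ itself, Lemma \ref{average}, which involves neither covers, nor the Euler class, nor rational approximation.

The proof still rests on deep general results, each stated where it is used. They are the standard theorems on Seiberg--Witten invariants, consequences of geometrisation, the theorems of Meeks--Yau and Meeks--Scott on finite group actions, and the separability of embedded surface groups. For separability we quote Przytycki and Wise \cite{PW}, whereas \cite{FV13} applies Wise's earlier theorem to the hyperbolic pieces. Lemma \ref{free} is a weak form of the constraint in (\cite{FV13}, Section 6.2). The use of separability in Lemma \ref{count} follows Friedl and Vidussi \cite{FV08b}, and has antecedents in \cite{LN}. Other borrowed steps are credited as they occur.

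\section{Proof of Theorem \ref{main}}
We need three lemmas. The first two concern the following property of a non-zero class $\phi\in H^1(N,\Z)$ on a closed, connected, oriented 3-manifold $N$.
\begin{itemize}
\item[$(*)$] There is no connected finite cover $N'\to N$ for which $\phi\colon\pi_1N'\to\Z$ factors through a surjection onto a non-abelian free group.
\end{itemize}

\begin{lem}\label{free}
Let $q\colon Z\to N$ be a principal circle bundle and let $\omega$ be a symplectic form on $Z$ such that $\phi=q_*[\omega]$ is integral. Then $\phi$ is non-zero and satisfies $(*)$.
\end{lem}

\begin{proof}
By the Gysin sequence, the kernel of $q_*$ on $H^2(Z,\R)$ is $q^*H^2(N,\R)$, an isotropic subspace of dimension at least $b_1(N)-1$. Hence $\phi\ne0$ and $b_2^+(Z)\geq b_1(N)-1$.

Suppose that $(*)$ fails. The hypotheses pass to finite covers, so we may assume that $\phi$ factors through a surjection of $\pi_1N$ onto a free group of rank $r\geq3$. Then $b_1(N)\ge3$ and $b_2^+(Z)\geq 2$. A torsion Euler class dies in a finite cover, so we may also assume that the Euler class is zero or of infinite order. Under these conditions $\SW_Z(\mathfrak s)$ is the sum of the $\SW_N(\mathfrak t)$ over the spin$^c$ structures with $q^*\mathfrak t=\mathfrak s$ (\cite{Ba01}, Theorem 1 and Section 4.5). Thus
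\[
P(t):=\sum_{\mathfrak s}\SW_Z(\mathfrak s)\,t^{c_1(\mathfrak s)\cdot[\omega]/2}
=\sum_{\mathfrak t}\SW_N(\mathfrak t)\,t^{c_1(\mathfrak t)\cdot\phi/2}.
\]
By Taubes \cite{Ta94}, \cite{Ta95}, there are structures with $\SW_Z(\mathfrak s)\neq0$, and exactly one of them minimises $c_1(\mathfrak s)\cdot[\omega]$. So $P\neq0$.

By Meng and Taubes \cite{MT}, the order of the Alexander module $H_1(N,\Z[t^{\pm1}])$ of $\phi$ is $(t^d-1)^2P(t)$, where $d$ is the divisibility of $\phi$ (see \cite{FV08a}, Theorem 3.5, for the passage to one variable). Hence this module is torsion. But it surjects onto the corresponding module of a wedge of $r$ circles, which has rank $r-1>0$, a contradiction.
\end{proof}

\begin{lem}\label{count}
Let a finite group $G$ act smoothly on $N$, preserving the orientation and a non-zero class $\phi\in H^1(N,\Z)$ that satisfies $(*)$. Then $|G|\phi$ is represented by a $G$-invariant submersion $N\to\R/\Z$.
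\end{lem}

\begin{proof}
If $u\colon N\to\R/\Z$ represents $\phi$, then a regular level of $\sum_{g\in G}u\circ g$ is a $G$-invariant cooriented closed surface dual to $|G|\phi$. Among all embedded surfaces with these properties, choose $F$ to minimise first the sum of the squares of the genera of its components, and then the number of components. Call the components of $N$ cut along $F$ \emph{pieces}. A boundary component of a piece is an \emph{entrance} if the coorientation points inwards and an \emph{exit} otherwise.

\smallskip
\emph{The pieces and the components of $F$ are $\pi_1$-injective in $N$.} By van Kampen's theorem it suffices to show that each boundary component of a piece is $\pi_1$-injective in that piece. If one is not, the equivariant loop theorem \cite{MY} gives a compressing disc whose translates under the stabiliser of the piece are equal or disjoint. All its $G$-translates meet $F$ from the same side, so they are equal or disjoint in $N$. Compressing $F$ equivariantly along them lowers the sum of the squares of the genera, contrary to the choice of $F$.

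\smallskip
\emph{Every piece has an entrance and an exit.} Otherwise the boundaries of the translates of that piece form an invariant null-homologous union of components of $F$, which could be discarded.

\smallskip
\emph{In every connected finite cover $N'$, cut along the preimage $F'$ of $F$, each piece has exactly one entrance and one exit.} Let $\Gamma$ be the dual graph, with a vertex for each piece and an oriented edge for each component of $F'$. Intersection with $F'$, and hence $\phi$, factors through the surjection $\pi_1N'\to\pi_1\Gamma$. By $(*)$ the free group $\pi_1\Gamma$ is cyclic, so $\Gamma$ has no more edges than vertices. Each piece of $N'$ covers a piece of $N$, so each vertex has an incoming and an outgoing edge. It therefore has exactly one of each.

\smallskip
\emph{If $S$ is a boundary component of a piece $W$ of $N$, then $\pi_1S=\pi_1W$.} The fundamental group of a connected, embedded, $\pi_1$-injective closed surface in $N$ is an intersection of finite index subgroups of $\pi_1N$ (\cite{PW}, Theorem 1.1). So if the claim fails, some finite index subgroup contains $\pi_1S$ but not $\pi_1W$. In the associated cover, one piece covers $W$ with degree greater than one, while one of its boundary components covers $S$ with degree one. This piece has a second boundary component over $S$, contradicting the previous step.

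\smallskip
By Stallings' product theorem (\cite{He}, Theorem 10.2) and the Poincar\'e conjecture, a compact orientable 3-manifold with two boundary components, each including as an isomorphism on $\pi_1$, is a product. So $W\cong S\times[0,1]$. The stabiliser of $W$ preserves the orientation and both ends, and any such finite group action is conjugate to one that preserves the projection to $[0,1]$. For $S\neq S^2$ this is (\cite{MS}, Theorem 8.1). For $S=S^2$, cap off the ends by balls with linear actions. The resulting action on $S^3$ is conjugate to an orthogonal one (\cite{DL}, Theorem E). Stereographic projection and a translation put the centres of the balls at $0$ and $\infty$, and uniqueness of invariant tubular neighbourhoods identifies $W$ with a round shell.

Choose such a projection, equal to $0$ on the entrance, on one piece in each $G$-orbit, and transport it by $G$. After adjustment on an invariant collar of $F$, the projections fit together to an invariant submersion $N\to\R/\Z$ with fiber $F$.
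\end{proof}

We now return to $X$. Let $\xi$ be the vector field generating the action. Forms on the orbifold $M$ are the same as \emph{basic} forms on $X$, that is, invariant forms annihilated by $\iota_\xi$, and they compute $H^*(|M|,\R)$. If $\sigma$ is an invariant closed form representing $\psi$, then $\iota_\xi\sigma$ is closed and basic. Its class
\[
\phi=\phi(\psi)\in H^1(|M|,\R)
\]
depends only on $\psi$, and $\phi_{reg}=p_*\psi_{reg}$. In particular, the extension required in (3) always exists. Up to sign, the value of $\phi$ on a loop in $M_{reg}$ is that of $\psi$ on the torus above it, so the linear map $\psi\mapsto\phi$ is rational.

The last lemma uses the fact that $\sigma^2$ depends affinely on $\sigma$ once $\iota_\xi\sigma$ is fixed, which also appears in \cite{HW}. We combine this with time averaging, a device familiar from the theory of asymptotic cycles \cite{Sch}.

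\begin{lem}\label{average}
Suppose that $\psi^2>0$ and that $\phi(\psi)$ contains a nowhere vanishing closed basic form $\alpha$. Then $\psi$ contains an invariant symplectic form $\omega$ with $\iota_\xi\omega=\alpha$.
\end{lem}

\begin{proof}
For any nowhere vanishing closed 1-form $\alpha$ on $X$ there is a closed 3-form $\Theta$ such that $\mu=\Theta\wedge\alpha$ is a positive volume form. This is classical (\cite{Ca}; see \cite{HW}, Lemma 2.6): one adds up Thom forms of finitely many closed transversals to $\ker\alpha$. Averaging over $S^1$, we take $\Theta$ to be invariant. Put
\[
\Omega=\iota_\xi\Theta,\qquad \nu=\iota_\xi\mu=\alpha\wedge\Omega .
\]
These forms are closed and basic, and every basic 3-form is an invariant function times $\nu$. Define an invariant vector field $V$ by $\iota_V\Theta=0$ and $\alpha(V)=1$. Then $\iota_V\Omega=0$ and $\iota_V\nu=\Omega$. The flow $\Phi_t$ of $V$ commutes with the action and, by Cartan's formula, preserves $\alpha$ and $\nu$.

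If $\omega$ is a 2-form with $\iota_\xi\omega=\alpha$, then $\iota_\xi(\omega^2)=2\alpha\wedge\omega$. So $\omega^2>0$ exactly when $\alpha\wedge\omega$ is a positive multiple of $\nu$.

Take an invariant closed form $\sigma$ in the class $\psi$. Then $\iota_\xi\sigma=\alpha+dh$ for an invariant function $h$. Adding $d(h\eta)$ to $\sigma$, where $\eta$ is an invariant 1-form with $\eta(\xi)=1$, we arrange that $\iota_\xi\sigma=\alpha$. Since $\psi^2>0$, we have $\frac12\sigma^2=c\mu-d\rho$ for a constant $c>0$ and an invariant 3-form $\rho$. Contraction with $\xi$ gives
\[
\alpha\wedge\sigma=c\nu+d\tau,
\]
where $\tau=\iota_\xi\rho$ is basic. Write $\alpha\wedge\tau=f\nu$. Contracting this with $V$ gives $\tau=f\Omega+\alpha\wedge\beta$, where $\beta=\iota_V\tau$ is basic. Therefore
\[
\alpha\wedge(\sigma+d\beta)=c\nu+df\wedge\Omega=(c+Vf)\,\nu .
\]
Now set
\[
\omega=\frac1T\int_0^T\Phi_t^*(\sigma+d\beta)\,dt .
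\]
This is a closed invariant form in the class $\psi$ with $\iota_\xi\omega=\alpha$, and
\[
\alpha\wedge\omega=\Bigl(c+\frac{f\circ\Phi_T-f}{T}\Bigr)\nu .
\]
So $\omega$ is symplectic as soon as $T>2\max|f|/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $(2)\Longrightarrow(1)$.

\smallskip
$(1)\Longrightarrow(3)$: We have $\psi^2>0$, and must show that $\phi_{reg}\in\mathcal F$.

First, $M$ has no bad 2-suborbifold. This is due to Chen \cite{Chen}; we give a variant of the covering argument in (\cite{Bow}, Remark 1) that has only one case. A bad suborbifold is a sphere $\Sigma$ meeting $L$ in one point, or in two points of different orders. Some component of $L$ thus meets $\Sigma$ exactly once, so $Y=p^{-1}(\Sigma)$ does not separate $X$. The Seifert manifold $Y$ has at most two exceptional fibers and its Euler number is not an integer, so it is a lens space or $S^3$. Hence cutting $X$ along $Y$ gives a manifold $X_0$ with $b_2^+(X_0)=b_2^+(X)>0$. The double cover of $X$ dual to $Y$ consists of two copies of $X_0$. Tubing the two lifts of $Y$ together inside one copy gives a hypersurface $Y\#(-Y)$ that splits this cover into two parts with $b_2^+>0$. Such a splitting along a rational homology sphere of positive scalar curvature forces all Seiberg--Witten invariants to vanish (\cite{KM}, Sections 3.11 and 36.1). As the cover is symplectic, this contradicts \cite{Ta94}.

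A closed 3-orbifold without bad 2-suborbifolds is the quotient of a closed manifold by a finite group (\cite{BLP}, Corollary 1.3). So $M=\overline M/G$, with $\overline M$ connected and $G$ preserving the orientation. Locally $p$ has the form $(B^3\times S^1)/\Z_n\to B^3/\Z_n$, with $\Z_n$ acting freely on $B^3\times S^1$. Hence $X$ pulls back to a principal circle bundle $\overline X\to\overline M$, and $\overline X\to X$ is an unbranched covering that commutes with the circle actions.

Suppose that $\psi$ is rational, and rescale it to be integral. The symplectic form lifts to $\overline X$, and the fiber integral of its class is the pullback of $\phi$, which is $G$-invariant. By Lemmas \ref{free} and \ref{count}, a positive multiple of $\phi$ is represented by a submersion of the orbifold $M$ to the circle. A non-zero covector fixed by a non-trivial rotation is non-zero on the axis. So this submersion is non-singular along $L$, and hence on the boundary of a thin tube around $L$. This shows that $\phi_{reg}\in\mathcal F$, and also gives the fibration in Corollary \ref{cor}.

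The general case follows as in (\cite{FV12}, Proposition 3.1). The classes $\psi$ with $\phi(\psi)_{reg}\notin\mathcal F$ form a finite union of rational polyhedral cones, in which the rational points are dense. The set of symplectic classes is open and contains none of these rational points, so it misses the union altogether.

\smallskip
$(3)\Longrightarrow(2)$: Represent $\phi_{reg}$ by a closed form $\alpha$ that is non-singular on $M_{reg}$ and on its boundary. We extend $\alpha$ over $M$ as in \cite{Bow}. Let $\theta$ be the circle coordinate on a tube $(D^2/\Z_n)\times S^1$ around a component of $L$. Since $\phi_{reg}$ vanishes on the meridian, the restriction of $\alpha$ to the boundary torus is a constant multiple of the differential of a fibration by meridians. Using a collar tangent to $\ker\alpha$, we may therefore assume after an isotopy that $\alpha=a\,d\theta$ near this torus, for a constant $a\neq0$. The same formula extends $\alpha$ over the tube.

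We obtain a nowhere vanishing closed basic form on $X$. Its class is $\phi$, because restriction from $H^1(|M|,\R)$ to $H^1(M_{reg},\R)$ is injective. Lemma \ref{average} completes the proof.
\end{proof}

\begin{rem}
A fibered integral class satisfies $(*)$: its kernel is finitely generated in every finite cover, whereas the kernel of a non-zero homomorphism from a non-abelian free group to $\Z$ is not. Thus a reader who takes the free case \cite{FV13} as known, as is done in \cite{Bow}, may omit the proof of Lemma \ref{free}. For the same reason, Lemma \ref{count} contains the equivariant fibration theorem that \cite{Bow} draws from \cite{EL}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba01} S. Baldridge, \emph{Seiberg--Witten invariants of 4-manifolds with free circle actions}, Commun. Contemp. Math. 3 (2001), 341--353.

\bibitem{Ba04} S. Baldridge, \emph{Seiberg--Witten vanishing theorem for $S^1$-manifolds with fixed points}, Pacific J. Math. 217 (2004), 1--10.

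\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

\bibitem{Bow} J. Bowden, \emph{Symplectic 4-manifolds with fixed point free circle actions}, Proc. Amer. Math. Soc. 142 (2014); arXiv:1206.0458.

\bibitem{Ca} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in: Global Analysis, Univ. of Tokyo Press, 1969, 101--117.

\bibitem{Chen} W. Chen, \emph{Seiberg--Witten invariants of 3-orbifolds and non-K\"ahler surfaces}, J. G\"okova Geom. Topol. 6 (2012), 1--27.

\bibitem{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

\bibitem{EL} A. Edmonds and C. Livingston, \emph{Group actions on fibered three-manifolds}, Comment. Math. Helv. 58 (1983), 529--542.

\bibitem{FGM} M. Fern\'andez, A. Gray and J. Morgan, \emph{Compact symplectic manifolds with free circle actions, and Massey products}, Michigan Math. J. 38 (1991), 271--283.

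\bibitem{FV08a} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials and symplectic structures}, Amer. J. Math. 130 (2008), 455--484.

\bibitem{FV08b} S. Friedl and S. Vidussi, \emph{Symplectic $S^1\times N^3$, subgroup separability, and vanishing Thurston norm}, J. Amer. Math. Soc. 21 (2008), 597--610.

\bibitem{FV11} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. 173 (2011), 1587--1643.

\bibitem{FV12} S. Friedl and S. Vidussi, \emph{Construction of symplectic structures on 4-manifolds with a free circle action}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 359--370.

\bibitem{FV13} S. Friedl and S. Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds}, J. Eur. Math. Soc. 15 (2013), 2027--2041.

\bibitem{HW} B. Hajduk and R. Walczak, \emph{Symplectic forms invariant under free circle actions on 4-manifolds}, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0312465.

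\bibitem{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge Univ. Press, 2007.

\bibitem{LN} D. Long and G. Niblo, \emph{Subgroup separability and 3-manifold groups}, Math. Z. 207 (1991), 209--215.

\bibitem{MS} W. Meeks and P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986), 287--346.

\bibitem{MY} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981), 225--239.

\bibitem{MT} G. Meng and C. Taubes, \emph{$\underline{SW}$ = Milnor torsion}, Math. Res. Lett. 3 (1996), 661--674.

\bibitem{PW} P. Przytycki and D. Wise, \emph{Separability of embedded surfaces in 3-manifolds}, Compos. Math. 150 (2014), 1623--1630.

\bibitem{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

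\bibitem{Ta94} C. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{Ta95} C. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem{Th} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\end{thebibliography}

\end{document}
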